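\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,vmargin=3.2cm,hmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\ve{\varepsilon}
\def\m{\mathfrak m}
\def\cl{\mathfrak c}
\def\M{\mathsf M}
\def\U{\mathsf U}

\title{Dimension drop for the harmonic measure in random planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider simple random walk started from a marked vertex of a critical Boltzmann planar map with bounded face degrees, such as a triangulation or a quadrangulation, with a boundary of length $p$. We prove that, for some $\ve>0$, on average all but $p^{1-\ve}$ boundary vertices have harmonic measure at most $p^{-1-\ve}$. The harmonic measure is therefore carried by a polynomially small fraction of the boundary, as Liouville quantum gravity predicts. Moreover, a single small set, which depends only on the map, captures with high probability the exit point of any given local exploration. The proof compares, scale by scale, the map seen from a uniform boundary point with the map seen from the exit point.
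\end{abstract}

\section{Introduction}

Let $\mathbf q=(q_k)_{k\ge1}$ be a finitely supported sequence of nonnegative numbers with $q_k>0$ for some $k\ge3$, and assume that $\mathbf q$ is critical in the usual sense of Boltzmann planar maps \cite{MM07,Mi06,Bu16}. The standard examples are triangulations ($q_3=432^{-1/4}$) and quadrangulations ($q_4=1/12$). A map of perimeter $p$ is a finite planar map $\m$ with a distinguished external face of degree $p$, rooted at one of the $p$ sides of this face. The vertices incident to the external face form the boundary $\partial\m$, which need not be simple. The weight of $\m$ is
\[
w(\m)=\prod_{f\text{ inner face of }\m}q_{\deg(f)}.
\]
Under the probability measure $\P$, let $(\M_p,\mathsf v)$ be a map of perimeter $p$ with a marked vertex, each pair $(\m,v)$ having probability proportional to $w(\m)$. If $\mathbf q$ charges only even degrees, we take $p$ even.

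Given $(\M_p,\mathsf v)$, run a simple random walk from $\mathsf v$. The harmonic measure $\mu_p$ is the conditional law of the first boundary vertex that it visits. Our main result is the following.

\begin{theorem}\label{thm:main}
There exists $\ve>0$, depending only on $\mathbf q$, such that for all large $p$,
\begin{equation}\label{eq:main}
\E\Big[\#\big\{y\in\partial\M_p\colon \mu_p(y)>p^{-1-\ve}\big\}\Big]\le p^{1-\ve}.
\end{equation}
\end{theorem}

Thus a typical boundary vertex receives polynomially less than the share $1/p$. This is not an effect of the pinch points of the boundary: for large quadrangulations, the main component left after cutting at these points is bounded by a simple cycle of length about $p/3$, see \cite{CM15}.

The vertices not counted in \eqref{eq:main} have total mass at most $p^{-\ve}$. Markov's inequality then gives the dimension drop.

\begin{corollary}\label{cor:drop}
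With probability tending to $1$ as $p\to\infty$, there is a set of at most $p^{1-\ve/2}$ boundary vertices whose harmonic measure is at least $1-p^{-\ve}$.
\end{corollary}

The study of dimension drop goes back to Makarov \cite{Ma85} and Bourgain \cite{Bo87} for Euclidean domains, and to Lyons, Pemantle and Peres \cite{LPP95} for supercritical Galton--Watson trees. For critical trees, Curien and Le Gall \cite{CLGa} showed that the harmonic measure on generation $n$ lives on about $n^\beta$ vertices, with $\beta<1$. Lin \cite{Lin15,Lin16} showed that a uniform vertex of this generation has mass about $n^{-\lambda}$, with $\lambda>1$ in the finite variance case. More recently, Sakamoto \cite{Sa26} proved that the harmonic measure is singular on hyperbolic Poisson--Voronoi tessellations.

For planar maps, the question belongs to the conjectured relation with Liouville quantum gravity \cite{DS11}. The measure $\mu_p$ gives the spacings of the boundary vertices in the Tutte embedding. The conjecture suggests that $\mu_p$ lives on $p^{3/5+o(1)}$ vertices, and that a typical vertex of the main component has mass $p^{-3+o(1)}$. The closest earlier result that we know is due to Curien \cite{Cu15}. He obtained the predicted dimension $1/3$ for the boundary measure of uniformized triangulations, under an assumption which is left unproved there. Gwynne, Miller and Sheffield \cite{GMS21,GMS20} proved the convergence of the Tutte embedding for two models built from the continuum. Such a convergence shows that $o(p)$ vertices carry most of the mass, but it gives no rate. For uniform maps, recurrence \cite{GN13}, the spectral dimension \cite{GM21} and the displacement exponent \cite{GH20} are known. To our knowledge, no polynomial dimension drop had been proved for triangulations or quadrangulations.

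Our proof uses only one property of the walk: it discovers the map step by step, and it does not see the boundary before reaching it. In Section~\ref{sec:local} we call any such procedure a \emph{local exploration}. It stops when it first meets a side $\mathsf X$ of the external face, its \emph{exit side}. Examples include simple random walk on the vertices or on the faces, and Brownian motion on the surface made of regular polygons.

\begin{theorem}\label{thm:univ}
There exist $\gamma>0$ and $C<\infty$, and for every map $\m$ a set $\mathcal S(\m)$ of sides of its external face, such that for every $p$ and every local exploration,
\[
\E\big[\#\mathcal S(\M_p)\big]\le Cp^{1-\gamma}
\qquad\text{and}\qquad
\P\big(\mathsf v\notin\partial\M_p,\ \mathsf X\in\mathcal S(\M_p)\big)\ge1-Cp^{-\gamma}.
\]
\end{theorem}

In particular, the dimension drop also holds for the conformal harmonic measure of the kind considered in \cite{Cu15}, with no unproved assumption.

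The statement of Theorem~\ref{thm:main} is modeled on Lin's work \cite{Lin15}. He re-roots the tree at a uniform boundary point, reads it from there across logarithmically many scales, and applies a law of large numbers to these scales. The concentration of the harmonic measure is then a consequence of its behavior at a typical point. We also work across scales around a boundary point, but his recursion for conductances has no counterpart in a map. Instead, we count the scales at which a \emph{shortcut}, that is a path of relative length $\eta\ll1$, joins the boundary on the left of the point to the boundary on its right. Around a uniform point, shortcuts have frequency at least of order $\eta$. Around the exit point, the region explored by the walk stands between the left and the right. A shortcut must then cross two nearly independent pieces of map, and the frequency is at most of order $\eta^2$. A large deviation bound shows that few boundary points have so few shortcuts.

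The idea of peeling a map along the walk is due to Benjamini and Curien \cite{BC13}. We use the version of peeling introduced by Budd \cite{Bu16}, and its relation with first-passage percolation \cite{CLGb,BuC17}. The picture of two independent pieces on either side of a path is familiar in the continuum from the welding of quantum wedges \cite{DMS21}, though we use no result from that theory.

\begin{remark}
Our $\ve$ is small, and we do not obtain the predicted exponents. We also do not treat maps with a fixed number of faces, or maps conditioned to have a simple boundary.
\end{remark}

The paper is organized as follows. Section~\ref{sec:peeling} recalls the peeling process and describes the map seen from the exit side. Section~\ref{sec:fpp} defines shortcuts and the explorations that detect them. Theorems~\ref{thm:main} and~\ref{thm:univ} are proved in Section~\ref{sec:proof}.

\section{The peeling setting}\label{sec:peeling}

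\subsection{Boltzmann maps}

Set $\mathfrak p=2$ if $\mathbf q$ charges only even degrees, and $\mathfrak p=1$ otherwise. Let $V(\m)$ be the number of vertices of $\m$. For $k\ge0$, put
\[
W_k=\sum_\m w(\m),\qquad W_k^\bullet=\sum_\m V(\m)\,w(\m),
\]
where the sums run over maps of perimeter $k$. They vanish unless $k\in\mathfrak p\Z_+$. The only map of perimeter $0$ is a single vertex. A \emph{Boltzmann map} of perimeter $k$ is a random map with law $w/W_k$. Thus $\M_p$ is a Boltzmann map biased by $V$.

The letters $c,C$ denote positive constants which depend only on $\mathbf q$ and may change from line to line. We write $a\asymp b$ when $cb\le a\le Cb$. Criticality enters only through the following known facts, see \cite{Bu16}, and also \cite{Cu23} for the bipartite case.

\begin{proposition}\label{prop:known}
There exists $\rho>0$ such that, for $k\in\mathfrak p\Z_+$,
\begin{equation}\label{eq:W}
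W_k\asymp\rho^k(1+k)^{-5/2},\qquad W_k^\bullet\asymp\rho^k(1+k)^{-1/2}.
\end{equation}
Moreover, the formulas $\nu(k-2)=q_k\rho^{k-2}$ for $k\ge1$ and $\nu(-k-2)=2W_k\rho^{-k-2}$ for $k\ge0$ define a centered probability measure $\nu$ on $\Z$.
\end{proposition}

For quadrangulations this can be checked directly from
\[
\rho=\sqrt8,\qquad W_{2k}=\frac{2^{k+1}(2k)!}{k!\,(k+2)!},\qquad W_{2k}^\bullet=2^k\binom{2k}{k}.
\]
It follows from \eqref{eq:W} that, for $k,k'\in\mathfrak p\Z_+$,
\begin{equation}\label{eq:glue}
c\,(1+k)^{-5/2}\le\frac{W_kW_{k'}}{W_{k+k'+2}}\le C\Big((1+k)^{-5/2}+(1+k')^{-5/2}\Big).
\end{equation}

\subsection{Submaps and peeling}

We recall the formalism of \cite{Bu16,Cu23}. A map is viewed as a family of polygons whose sides are glued in pairs, each pair forming an edge. Take a connected subgraph of the dual of $\m$ containing the external face. Keep only the corresponding polygons, and glue them only along the corresponding edges. The result is called a \emph{submap} of $\m$. It is a sphere with \emph{holes}, each bounded by a cycle of unglued sides. A vertex all of whose edges are glued is called \emph{interior}, and is counted as a hole of perimeter $0$.

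The maps containing a given submap are in bijection with the ways of filling each hole with a map of the same perimeter. Here each filling is rooted at a prescribed side of its hole. The weight is multiplicative under this bijection, and each vertex of $\m$ belongs to exactly one filling.

Peeling an unglued side means revealing the side that is glued to it in $\m$. Consider a hole of perimeter $N$ filled with a Boltzmann map, and peel one of its sides. There are two possibilities.
\begin{itemize}
\item With probability $q_kW_{N+k-2}/W_N$, a new face of degree $k$ is revealed, and the perimeter of the hole becomes $N+k-2$.
\item For each other side of the hole, separated from the peeled one by $k$ sides in one direction and $k'=N-k-2$ in the other, the two sides are glued with probability $W_kW_{k'}/W_N$. The hole then splits into two holes, of perimeters $k$ and $k'$.
\end{itemize}
In both cases, the holes are again filled with independent Boltzmann maps.

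An \emph{arc} is a set of consecutive sides of a hole. We shall often use that an arc remains an arc of a single hole as long as none of its sides is glued. Distances between sides of a hole are measured along its boundary, consecutive sides being at distance $1$.

\subsection{Local explorations}\label{sec:local}

A \emph{cluster} $\cl$ is a connected planar gluing of finitely many polygons, with a distinguished interior vertex and a distinguished unglued side, the \emph{tip}. Let $v$ be a vertex of $\m$ and $x$ a side of its external face. We say that $\cl$ is \emph{attached at $x$} in $(\m,v)$ if, on gluing the tip of $\cl$ to the side $x$ of the external face, we obtain a submap of $\m$ in which the distinguished vertex is $v$.

A \emph{local exploration} associates with every $(\m,v)$ such that $v\notin\partial\m$ a random pair $(\mathsf C,\mathsf X)$, whose law is of the form
\begin{equation}\label{eq:local}
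P^{\m,v}(\mathsf C=\cl,\ \mathsf X=x)=\pi(\cl)\,\mathbf 1\{\cl\text{ is attached at $x$ in }(\m,v)\}.
\end{equation}
The function $\pi$ must depend on the cluster only. In particular, it does not depend on the perimeter of $\m$.

\begin{lemma}\label{lem:srw}
There is a local exploration such that the first boundary vertex visited by simple random walk from $v$ is an endpoint of $\mathsf X$.
\end{lemma}

\begin{proof}
Let $v=v_0,v_1,\ldots,v_\tau$ be the walk stopped on $\partial\m$. Keep all faces incident to $v_0,\ldots,v_{\tau-1}$, and glue them along all edges incident to these vertices. These faces are inner faces, and they form a connected set in the dual. Next, turn clockwise around $v_\tau$, starting from the edge by which the walk arrived. Add the edges crossed and the faces entered, until the next edge leads to the external face. The polygons collected in this way form $\mathsf C$. The two sides of that next edge are the tip and $\mathsf X$.

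Say that a sequence of oriented edges of a cluster $\cl$ generates $\cl$ if the following conditions hold. It is a path from the distinguished vertex, and all its vertices except the last are interior. Turning clockwise around the last vertex leads to the tip. Finally, the glued edges of $\cl$ are exactly those which are incident to these interior vertices of the path or are crossed during this turn.

These conditions involve $\cl$ only, and so do the degrees of interior vertices. If $\cl$ is attached at $x$ in $(\m,v)$, the trajectories with output $(\cl,x)$ are exactly those that generate $\cl$. Hence \eqref{eq:local} holds, with $\pi(\cl)$ equal to the sum of $\prod_{i<\tau}\deg(v_i)^{-1}$ over these trajectories.
\end{proof}

\begin{remark}
Suppose that all inner faces have degree at least $3$, and view them as regular polygons. Brownian motion from $v$ immediately crosses all edges incident to $v$, and it hits no vertex at positive times. Stop it when it meets a side of the external face, and let $\mathsf C$ consist of the faces visited and the edges crossed before then. This is a local exploration: $\pi(\cl)$ is the probability that Brownian motion on the surface $\cl$ crosses every glued edge and then exits through the tip. Simple random walk on the faces, started by revealing all faces around $v$ and choosing one of them, is treated in the same way.
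\end{remark}

\subsection{The map seen from the exit side}

Apply a local exploration to $(\M_p,\mathsf v)$. For a cluster $\cl$, let $b(\cl)$ be the perimeter of the hole of $\cl$ that contains the tip. Once the external face is glued to the tip, this hole becomes the \emph{main hole}. Its boundary consists of two arcs: the $p-1$ other sides of the external face, and $b(\cl)-1$ sides of the cluster. We write $\U$ for the map which fills the main hole of $\mathsf C$ in $\M_p$.

\begin{proposition}\label{prop:exit}
\begin{enumerate}
\item[\rm(i)] On $\{\mathsf v\notin\partial\M_p\}$ and given $(\mathsf C,\mathsf X)$, the map $\U$ is a Boltzmann map of perimeter $p+b(\mathsf C)-2$.
\item[\rm(ii)] For $1\le s\le p$, we have $\P\big(\mathsf v\in\partial\M_p\text{ or }b(\mathsf C)\le s\big)\le Cs/p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\cl$ and $x$. Let $\mathfrak u_0$ be a filling of the main hole, and let $\mathfrak u_1,\mathfrak u_2,\ldots$ be fillings of the other holes, which have perimeters $k_1,k_2,\ldots$. By \eqref{eq:local}, the probability of observing $\cl$, $x$ and these fillings is
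\[
\frac{\pi(\cl)\,w(\cl)}{W_p^\bullet}\prod_{i\ge0}w(\mathfrak u_i),
\]
where $w(\cl)$ is the product of the weights of the polygons of $\cl$. This proves (i).

For $b\in\mathfrak p\Z_+$, let $a_b$ be the sum of $\pi(\cl)w(\cl)\prod_{i\ge1}W_{k_i}$ over all clusters with $b(\cl)=b$. This number does not depend on $p$. Summing over the $p$ choices of $x$ gives
\[
\P\big(\mathsf v\notin\partial\M_p,\ b(\mathsf C)=b\big)=p\,a_b\,\frac{W_{p+b-2}}{W_p^\bullet}.
\]
By \eqref{eq:W}, the right-hand side is $\asymp a_b\rho^b/p$ when $1\le b\le p$ and $p\ge2$. Use this first with $p$ replaced by an even integer in $[s,s+2]$. Since probabilities add up to at most $1$, we get $\sum_{b\le s}a_b\rho^b\le Cs$. Returning to the original $p$, we obtain $\P(\mathsf v\notin\partial\M_p,\ b(\mathsf C)\le s)\le Cs/p$. Finally, $\P(\mathsf v\in\partial\M_p)\le pW_p/W_p^\bullet\le C/p$.
\end{proof}

\section{The first-passage setting}\label{sec:fpp}

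\subsection{Shortcuts}

Give the edges of the map independent exponential lengths of mean $1$. They are also independent of the marked vertex and of the local exploration, and play no role in the motion of the walk.

A \emph{crossing} from a side $y$ to another side $y'$ of the external face is a path in the dual map which leaves the external face through $y$, visits only inner faces, and comes back through $y'$. It consists of a single edge if $y$ and $y'$ are glued to each other. Its length is the sum of the lengths of its edges.

Label the sides of the external face cyclically by $\Z/p\Z$. For a side $x$ and an integer $1\le\ell\le p/10$, set
\[
I^\pm_\ell(x)=\{x\pm i\colon 2\ell<i\le3\ell\},\qquad
J^\pm_\ell(x)=\{x\pm i\colon \ell<i\le4\ell\}.
\]
Let $\eta>0$ be a parameter, to be fixed later. We say that $x$ has a \emph{shortcut at scale $\ell$} if there is a crossing from $I^-_\ell(x)$ to $I^+_\ell(x)$ of length at most $\eta\ell^{1/2}$.

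\subsection{Probes}

Consider a Boltzmann map of perimeter $N\ge10\ell$ with exponential edge lengths. Let $J$ be an arc of $3\ell$ sides of its external face, let $I$ be the middle third of $J$, and let $J^c$ be the complementary arc. Set $r=\eta\ell^{1/2}$. The \emph{probe} from $(I,J)$ is the following peeling in continuous time.

We always follow the hole that contains $J^c$, and leave untouched the holes that are cut off from it. A side of the followed hole is \emph{active} if it belongs to $I$ or to a face revealed by the probe, and \emph{passive} otherwise. Every active side consumes the length of its edge at unit speed. When the residual length of an edge reaches $0$, this edge is revealed. The probe stops at time $r$, or earlier if an active side is glued to a side $Y\in J^c$. In the second case we say that it \emph{escapes} and \emph{lands} at $Y$.

Given the map, the lack of memory of the exponential law shows that an edge with $i$ active sides is revealed at rate $i$. So each active side is peeled at rate $1$, whatever the unexplored part of the map may be. Consequently, at any stopping time and given the past, \emph{the holes are filled with independent Boltzmann maps, and the residual lengths of their edges are independent exponential variables of mean $1$}. This is the Markov property used in \cite{CLGb,BuC17}. It allows us to run a new probe in the filling of any hole, with the residual lengths.

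\begin{lemma}\label{lem:det}
\begin{enumerate}
\item[\rm(i)] If the probe lands at $Y$, there is a crossing from $I$ to $Y$ of length at most $r$, all of whose inner faces have been revealed by the probe.
\item[\rm(ii)] If there is a crossing from $I$ to $J^c$ of length at most $r$, then the probe escapes.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge that reveals a new face, or that causes the escape, has had only one active side. Its length is therefore the time elapsed since this side became active. Tracing these edges back from $Y$ gives (i).

For (ii), let $e_1,\ldots,e_k$ be the edges of the crossing, and let $d_i$ be the total length of $e_1,\ldots,e_i$. Suppose that there is no escape. We claim that $e_i$ is no longer in the filling of the followed hole at time $d_i$. This holds for $e_1$, which has an active side as long as it lies there. If it holds for $e_{i-1}$, then at time $d_{i-1}$ the face between $e_{i-1}$ and $e_i$ has been either cut off or revealed. In the first case, $e_i$ has been cut off too. In the second case, $e_i$ has an active side as long as it lies in the followed hole, so it leaves this hole by time $d_i$. The claim follows by induction. For $i=k$ it is a contradiction, because $e_k$ has a side in $J^c$ and $d_k\le r$.
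\end{proof}

The next lemma contains all the estimates on a single probe. We postpone its proof to Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
There exist constants $C_1\ge1$, $c_1>0$, $\eta_0\in(0,1]$ and $\ell_0$, depending only on $\mathbf q$, such that the following holds for $\eta\le\eta_0$, $\ell\ge\ell_0$ and $N\ge10\ell$.
\begin{enumerate}
\item[\rm(i)] The probe escapes with probability at most $C_1\eta$.
\item[\rm(ii)] If a side $y$ is at distance at least $s\ge1$ from $J$, the probe lands at $y$ with probability at most $C_1\eta\,\ell^{1/2}s^{-3/2}$.
\item[\rm(iii)] Let $I'\subset J^c$ be an arc of $\ell$ sides, separated from $J$ by at most $4\ell$ sides in one direction. With probability at least $c_1\eta$, the probe lands in $I'$ within its first $\ell^{3/2}$ peeling steps.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We fix the parameters once and for all. Set
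\begin{equation}\label{eq:const}
\eta=\min\Big(\eta_0,\frac{c_1}{18C_1^2}\Big),\qquad L=\lceil10/\eta\rceil+4,
\end{equation}
and choose an integer $K\ge\max(\ell_0,\,140\,C_1L/\eta)$. Let $\ell_j=K^j$, and let $n$ be the largest integer such that $\ell_n\le p^{1/2}$. With $\gamma=\eta^2/(2\log K)<1/2$, we have
\[
e^{-\eta^2n}\le Cp^{-\gamma}.
\]
We may assume that $p$ is large. A side $x$ of the external face is called \emph{exceptional} if
\[
\#\{1\le j\le n\colon x\text{ has a shortcut at scale }\ell_j\}<7C_1^2\eta^2n.
\]

\begin{proposition}\label{prop:unif}
For every fixed $x\in\Z/p\Z$, we have $\P(x\text{ is exceptional})\le Cp^{-\gamma}$.
\end{proposition}

\begin{proposition}\label{prop:harm}
For every local exploration,
\[
\P(\mathsf v\notin\partial\M_p,\ \mathsf X\text{ is exceptional})\ge1-Cp^{-\gamma}.
\]
\end{proposition}

Let us first derive the two theorems from these propositions.

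\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Let $\mathcal S(\m)$ be the set of sides of the external face of $\m$ which are exceptional with probability at least $1/2$ over the edge lengths. By Proposition~\ref{prop:unif},
\[
\E[\#\mathcal S(\M_p)]\le2\sum_x\P(x\text{ is exceptional})\le Cp^{1-\gamma}.
\]
Given the map, the edge lengths are independent of $(\mathsf v,\mathsf X)$. Hence
\[
\P\big(\mathsf v\notin\partial\M_p,\ \mathsf X\notin\mathcal S(\M_p)\big)\le2\,\P\big(\mathsf v\notin\partial\M_p,\ \mathsf X\text{ is not exceptional}\big),
\]
and Proposition~\ref{prop:harm} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the set of endpoints of the sides in $\mathcal S(\M_p)$. By Lemma~\ref{lem:srw} and Theorem~\ref{thm:univ}, we have $\E[\#A]\le Cp^{1-\gamma}$ and $\E[\mu_p(\partial\M_p\setminus A)]\le Cp^{-\gamma}$. Moreover,
\[
\#\{y\colon\mu_p(y)>p^{-1-\ve}\}\le\#A+p^{1+\ve}\mu_p(\partial\M_p\setminus A).
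\]
Taking expectations with $\ve=\gamma/3$ gives \eqref{eq:main} for large $p$.
\end{proof}

\subsection{Proof of Propositions~\ref{prop:unif} and~\ref{prop:harm}}

Both proofs run probes at the scales $\ell_n,\ell_{n-1},\ldots,\ell_1$, in this order. Each probe takes place in the filling of a hole left by the previous ones, and uses the residual lengths. We describe the two schemes first, and then give an estimate common to both. We abbreviate $I^\pm_{\ell_j}(x)$ and $J^\pm_{\ell_j}(x)$ to $I_j^\pm$ and $J_j^\pm$.

In each scheme there are nested sets of sides $Z_1\subset\cdots\subset Z_n$, with $\#Z_j\le4L\ell_j$. The index $j$ is \emph{available} if no side of $Z_j$ has been glued when its turn comes. Otherwise it is \emph{spoiled}, and we skip it.

\medskip\noindent{\bf The scheme around a fixed side.}
We work in a Boltzmann map of perimeter $p$, with a fixed side $x$, and set
\[
Z_j=\{x+i\colon|i|\le L\ell_j\}.
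\]
If $j$ is available, we run the probe from $(I_j^-,J_j^-)$ in the hole that contains $Z_j$. We interrupt it after $\lfloor\ell_j^{3/2}\rfloor$ peeling steps if it has not stopped by then. The index $j$ is \emph{successful} if this probe lands in $I_j^+$.

\medskip\noindent{\bf The scheme around the exit side.}
We condition on $(\mathsf C,\mathsf X)$, write $x=\mathsf X$, and assume that $b(\mathsf C)>2L\ell_n$. We work in the map $\U$, which is a Boltzmann map by Proposition~\ref{prop:exit}. The main hole has two corners where a side of the cluster meets a side of the external face. One is next to the side $x-1$, and the other is next to $x+1$. Let $B^-(R)$ be the arc formed by $R$ sides on each side of the first corner, and define $B^+(R)$ in the same way for the second. For large $p$, the arcs $B^-(L\ell_n)$ and $B^+(L\ell_n)$ are disjoint. We set
\[
Z_j=B^-(L\ell_j)\cup B^+(L\ell_j).
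\]
If $j$ is available, we run the probe from $(I_j^-,J_j^-)$ in the hole that contains $B^-(L\ell_j)$. If it escapes and lands outside $B^+(5\ell_j)$, we then run the probe from $(I_j^+,J_j^+)$ in the hole that contains $B^+(5\ell_j)$. The index $j$ is \emph{suspect} if the first probe lands in $B^+(5\ell_j)$, or if both probes escape.

\medskip
In both schemes, a probe at index $j$ starts in a hole of perimeter at least $10\ell_j$. By the Markov property, Lemma~\ref{lem:key} applies to it conditionally on the past.

\begin{lemma}\label{lem:spoil}
In each scheme, the probability that at least $2\eta^2n$ indices are spoiled is at most $e^{-\eta^2n}$.
\end{lemma}

\begin{proof}
Let $i<j$, and consider a probe from $(I,J)$ at index $j$. Since $K\ge2L$, we have $L\ell_i\le\ell_j/2$. So $Z_i$ is disjoint from $J$, and the probe can glue a side of $Z_i$ only by landing on it. When the probe starts, the $\ell_j$ sides on each side of $J$ are unglued, and the $\lfloor\ell_j/2\rfloor$ nearest ones on each side are not in $Z_i$. Hence the sides of $Z_i$ that lie on the same hole are at distance at least $\ell_j/2$ from $J$. By Lemma~\ref{lem:key}(ii), the conditional probability of landing in $Z_i$ is at most
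\[
4L\ell_i\cdot C_1\eta\,\ell_j^{1/2}(\ell_j/2)^{-3/2}\le12\,C_1\eta L\,K^{i-j}.
\]
Let $G_j$ be the number of indices $i<j$ such that some probe at index $j$ lands in $Z_i$. There are at most two such probes, and the sets $Z_i$ are nested. Therefore $\P(G_j\ge k\mid\text{past})\le24\,C_1\eta LK^{-k}$ for $k\ge1$, and
\[
\E\big[e^{G_j}\mid\text{past}\big]\le1+24\,C_1\eta L\sum_{k\ge1}(e/K)^k\le1+\frac{140\,C_1\eta L}{K}\le1+\eta^2.
\]
The number of spoiled indices is at most $\sum_jG_j$, and $\E[\exp\sum_jG_j]\le e^{\eta^2n}$. We conclude by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
Let $\P^\circ$ be the law under which the map is an unbiased Boltzmann map of perimeter $p$, and run the first scheme.

If $j$ is successful, Lemma~\ref{lem:det}(i) gives a crossing from $I_j^-$ to $I_j^+$ of residual length at most $\eta\ell_j^{1/2}$. The sides of its edges lie in $I_j^-\cup I_j^+$ or on faces revealed at index $j$. None of them was active in an earlier probe, so these residual lengths are the original ones. Thus $x$ has a shortcut at scale $\ell_j$.

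Let $\xi_j$ be the indicator that $j$ is successful or spoiled. By Lemma~\ref{lem:key}(iii), $\P^\circ(\xi_j=1\mid\text{past})\ge c_1\eta$. Hence $\E^\circ[\exp(-\sum_j\xi_j)]\le\exp(-(1-e^{-1})c_1\eta n)$, and
\[
\P^\circ\Big(\sum_j\xi_j\le\tfrac12c_1\eta n\Big)\le e^{-c_1\eta n/8}\le e^{-\eta^2n}.
\]
Let $\mathcal B$ be the event that fewer than $7C_1^2\eta^2n$ indices are successful. It contains the event that $x$ is exceptional. By \eqref{eq:const}, $\frac12c_1\eta-2\eta^2\ge7C_1^2\eta^2$. The last display and Lemma~\ref{lem:spoil} therefore give
\[
\P^\circ(\mathcal B)\le2e^{-\eta^2n}.
\]

It remains to pass from $\P^\circ$ to $\P$. The event $\mathcal B$ belongs to the $\sigma$-field $\mathcal F$ generated by the scheme. The scheme makes at most $\sum_j\ell_j^{3/2}\le2p^{3/4}$ peeling steps. Let $k_1,k_2,\ldots$ be the perimeters of the holes at the end. Face degrees are bounded, so each step increases $\sum_i(1+k_i)$ by at most a constant, and this sum is at most $Cp$. By \eqref{eq:W},
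\[
\E^\circ[V\mid\mathcal F]=\sum_i\frac{W^\bullet_{k_i}}{W_{k_i}}\le C\sum_i(1+k_i)^2\le Cp^2,
\qquad\text{while}\qquad \E^\circ[V]\ge cp^2.
\]
Hence $\P(\mathcal B)=\E^\circ[V\mathbf 1_{\mathcal B}]/\E^\circ[V]\le C\,\P^\circ(\mathcal B)\le Cp^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:harm}]
By Proposition~\ref{prop:exit}(ii), we have $\mathsf v\notin\partial\M_p$ and $b(\mathsf C)>2L\ell_n$ outside an event of probability at most $Cp^{-1/2}$. We condition on such a value of $(\mathsf C,\mathsf X)$ and run the second scheme.

We first check that, if $j$ is available and $x$ has a shortcut at scale $\ell_j$ in $\M_p$, then $j$ is suspect. Follow the shortcut from $I_j^-$. It enters the filling of the hole in which the first probe is run, and we stop it when it first comes out through a side of this hole. If this side belongs to the external face of $\M_p$, it is the end of the shortcut and lies in $I_j^+$. Otherwise it belongs to the cluster or to a revealed face. In both cases it is outside $J_j^-$. Residual lengths do not exceed the original ones, so the first probe escapes by Lemma~\ref{lem:det}(ii). If the second probe is run, the same argument applied to the reversed shortcut shows that it escapes as well. Thus $j$ is suspect.

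Next we bound the conditional probability that an available index $j$ is suspect. When the first probe starts, the arc $B^-(L\ell_j)$ is unglued, and it is disjoint from $B^+(5\ell_j)$. So any side of $B^+(5\ell_j)$ that lies on the same hole is at distance at least $(L-4)\ell_j$ from $J_j^-$. By Lemma~\ref{lem:key}(ii), the first probe lands in $B^+(5\ell_j)$ with probability at most
\[
10\,\ell_j\cdot C_1\eta\,\ell_j^{1/2}\big((L-4)\ell_j\big)^{-3/2}\le C_1\eta^2.
\]
By Lemma~\ref{lem:key}(i), used twice, both probes escape with probability at most $C_1^2\eta^2$. Therefore
\[
\P(j\text{ is suspect}\mid\text{past})\le2C_1^2\eta^2.
\]
If $T$ is the number of suspect indices, it follows that $\E[e^T]\le\exp(4C_1^2\eta^2n)$, whence
\[
\P(T\ge5C_1^2\eta^2n)\le e^{-\eta^2n}.
\]
Combine this with Lemma~\ref{lem:spoil}. Outside an event of conditional probability at most $2e^{-\eta^2n}$, the side $x$ has a shortcut at fewer than $(5C_1^2+2)\eta^2n\le7C_1^2\eta^2n$ scales, and so it is exceptional. Since $\gamma<1/2$, the proposition follows.
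\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Call \emph{flanks} the two arcs of $\ell$ sides that form $J\setminus I$. Until the probe stops, the boundary of the followed hole consists, in cyclic order, of an arc of active sides, the remainder of one flank, the whole arc $J^c$, and the remainder of the other flank. Indeed, each kind of peeling step other than an escape preserves this description.

At time $t$, let $N_t$ be the perimeter of the followed hole and $\Lambda_t$ the number of active sides. Let $\Phi_t\le2\ell$ be the number of flank sides that have been glued or cut off. Before an escape,
\begin{equation}\label{eq:active}
\Lambda_t=\ell+(N_t-N)+\Phi_t.
\end{equation}
If $\Lambda_t$ reaches $0$, nothing more happens.

Consider a passive side $y$ at distance $u$ from the active arc. Each active side is peeled at rate $1$. Summing the upper bound in \eqref{eq:glue} over the active sides, we see that
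\begin{equation}\label{eq:rate}
y\text{ is glued at rate at most }C\sum_{i\ge u}i^{-5/2}\le Cu^{-3/2}.
\end{equation}
This bound does not depend on $\Lambda_t$.

\medskip\noindent{\bf Proof of (ii).}
If $y$ is at distance at least $s$ from $J$, it stays at distance at least $s$ from the active arc, because $J^c$ is intact. It suffices to integrate \eqref{eq:rate} up to time $r=\eta\ell^{1/2}$.

\medskip\noindent{\bf Proof of (i).}
Since $\#J^c\ge7\ell$, the $u$-th remaining side of a flank, counted from the active arc, is at distance $u$ from this arc. Gluing it increases $\Phi$ by $u$. Let $\Phi$ denote the final value. By \eqref{eq:rate},
\[
\E[\Phi]\le2r\sum_{u\le\ell}u\cdot Cu^{-3/2}\le Cr\ell^{1/2}=C\eta\ell,
\]
so that $\P(\Phi>\ell/2)\le C\eta$. While $\Phi_t\le\ell/2$, all sides of $J^c$ are at distance at least $\ell/2$ from the active arc, and each distance occurs at most twice. During that period, the total rate of escape is at most
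\[
2\sum_{u\ge\ell/2}Cu^{-3/2}\le C\ell^{-1/2}.
\]
The probability of an escape is thus at most $C\eta+Cr\ell^{-1/2}\le C\eta$.

\medskip\noindent{\bf Proof of (iii).}
We first show that the active arc is likely to keep a size of order $\ell$. Let $(S_i)$ be a random walk with step law $\nu$ started from $0$. For $M\ge1$,
\begin{equation}\label{eq:walk}
\P\Big(\max_{i\le M}|S_i|>\ell/2\Big)\le CM\ell^{-3/2}.
\end{equation}
To see this, recall that $\nu$ is centered and that $\nu(k)\le C(1+|k|)^{-5/2}$. The probability that one of the first $M$ steps exceeds $\ell$ in absolute value is at most $CM\ell^{-3/2}$. Once such steps are replaced by $0$, each step has mean $O(\ell^{-1/2})$ and variance $O(\ell^{1/2})$. We may assume that $M\ell^{-3/2}$ is small, so the total drift is at most $\ell/4$. Kolmogorov's inequality then gives \eqref{eq:walk}.

Set $h(k)=\rho^{-k}W_k$. When the followed hole has perimeter $N'$, the probability that the next peeling step is not an escape and changes the perimeter to $N'+k$ is at most
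\[
\nu(k)\,\frac{h(N'+k)}{h(N')}.
\]
Indeed, this is an equality for the discovery of a face, and for a gluing there are at most two choices of direction. Along a sequence of steps, the factors involving $h$ telescope. Before an escape, the perimeter is at least $\#J^c\ge N/2$, so their product is at most $C$ by \eqref{eq:W}. Together with \eqref{eq:walk}, this gives
\begin{equation}\label{eq:perim}
\P\big(|N_t-N|>\ell/2\text{ after one of the first $M$ steps, before any escape}\big)\le C_2M\ell^{-3/2}
\end{equation}
for some constant $C_2\ge1$.

Take $\theta=1/(4C_2)$ and $M=\lfloor\theta\ell^{3/2}\rfloor$. Choose $\ell_0\ge2$ so large that $M\ge\theta\ell^{3/2}/2$ for $\ell\ge\ell_0$. Let $\zeta$ be the minimum of $r$ and of the following three times: the time of escape, the first time at which $|N_t-N|>\ell/2$, and the time of the $M$-th step. By \eqref{eq:active},
\[
\ell/2\le\Lambda_t\le4\ell\qquad\text{for }t<\zeta.
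\]
The expected number of steps up to time $\zeta$ is therefore at most $4\ell r=4\eta\ell^{3/2}$. So the $M$-th step occurs by time $\zeta$ with probability at most $8\eta/\theta$. Using (i) and \eqref{eq:perim}, we get
\[
\P(\zeta<r)\le C_1\eta+\frac14+\frac{8\eta}{\theta}\le\frac34,
\]
provided that $\eta_0$ is small enough.

At any time $t<\zeta$, consider the $\lfloor\ell/2\rfloor$ active sides nearest to $I'$, in the direction specified in the statement. Each of them is separated from each side of $I'$ by some number $k\le7\ell$ of sides. For each of them, $k\in\mathfrak p\Z_+$ for at least $\lfloor\ell/2\rfloor$ sides of $I'$. By the lower bound in \eqref{eq:glue}, the probe lands in $I'$ at rate at least
\[
c\,\ell^2\cdot\ell^{-5/2}=c\,\ell^{-1/2}.
\]
The compensation formula for jump processes now yields
\[
\P(\text{the probe lands in $I'$ by time }\zeta)\ge c\,\ell^{-1/2}\,\E[\zeta]\ge c\,\ell^{-1/2}\,\frac r4=\frac{c\eta}{4}.
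\]
Such a landing takes place within the first $M\le\ell^{3/2}$ steps. This proves (iii), and completes the proof of Lemma~\ref{lem:key}. \qed

\begin{thebibliography}{99}

\bibitem{BC13} I.~Benjamini and N.~Curien, Simple random walk on the uniform infinite planar quadrangulation: subdiffusivity via pioneer points. \emph{Geom. Funct. Anal.} 23 (2013).

\bibitem{Bo87} J.~Bourgain, On the Hausdorff dimension of harmonic measure in higher dimension. \emph{Invent. Math.} 87 (1987).

\bibitem{Bu16} T.~Budd, The peeling process of infinite Boltzmann planar maps. \emph{Electron. J. Combin.} 23 (2016).

\bibitem{BuC17} T.~Budd and N.~Curien, Geometry of infinite planar maps with high degrees. \emph{Electron. J. Probab.} 22 (2017).

\bibitem{Cu15} N.~Curien, A glimpse of the conformal structure of random planar maps. \emph{Comm. Math. Phys.} 333 (2015).

\bibitem{Cu23} N.~Curien, \emph{Peeling Random Planar Maps}. Lecture Notes in Mathematics 2335, Springer, 2023.

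\bibitem{CLGa} N.~Curien and J.-F.~Le~Gall, The harmonic measure of balls in random trees. \emph{Ann. Probab.} 45 (2017).

\bibitem{CLGb} N.~Curien and J.-F.~Le~Gall, Scaling limits for the peeling process on random maps. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).

\bibitem{CM15} N.~Curien and G.~Miermont, Uniform infinite planar quadrangulations with a boundary. \emph{Random Structures Algorithms} 47 (2015).

\bibitem{DMS21} B.~Duplantier, J.~Miller and S.~Sheffield, Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427 (2021).

\bibitem{DS11} B.~Duplantier and S.~Sheffield, Liouville quantum gravity and KPZ. \emph{Invent. Math.} 185 (2011).

\bibitem{GN13} O.~Gurel-Gurevich and A.~Nachmias, Recurrence of planar graph limits. \emph{Ann. of Math.} 177 (2013).

\bibitem{GH20} E.~Gwynne and T.~Hutchcroft, Anomalous diffusion of random walk on random planar maps. \emph{Probab. Theory Related Fields} 178 (2020).

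\bibitem{GM21} E.~Gwynne and J.~Miller, Random walk on random planar maps: spectral dimension, resistance and displacement. \emph{Ann. Probab.} 49 (2021).

\bibitem{GMS20} E.~Gwynne, J.~Miller and S.~Sheffield, The Tutte embedding of the Poisson--Voronoi tessellation of the Brownian disk converges to $\sqrt{8/3}$-Liouville quantum gravity. \emph{Comm. Math. Phys.} 374 (2020).

\bibitem{GMS21} E.~Gwynne, J.~Miller and S.~Sheffield, The Tutte embedding of the mated-CRT map converges to Liouville quantum gravity. \emph{Ann. Probab.} 49 (2021).

\bibitem{Lin15} S.~Lin, Typical behavior of the harmonic measure in critical Galton--Watson trees. arXiv:1502.05584.

\bibitem{Lin16} S.~Lin, Typical behavior of the harmonic measure in critical Galton--Watson trees with infinite variance offspring distribution. arXiv:1603.01200.

\bibitem{LPP95} R.~Lyons, R.~Pemantle and Y.~Peres, Ergodic theory on Galton--Watson trees: speed of random walk and dimension of harmonic measure. \emph{Ergodic Theory Dynam. Systems} 15 (1995).

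\bibitem{Ma85} N.~G.~Makarov, On the distortion of boundary sets under conformal mappings. \emph{Proc. London Math. Soc.} 51 (1985).

\bibitem{MM07} J.-F.~Marckert and G.~Miermont, Invariance principles for random bipartite planar maps. \emph{Ann. Probab.} 35 (2007).

\bibitem{Mi06} G.~Miermont, An invariance principle for random planar maps. In \emph{Fourth Colloquium on Mathematics and Computer Science}, DMTCS Proceedings, 2006.

\bibitem{Sa26} K.~Sakamoto, Singularity of harmonic measure on Poisson--Voronoi tessellations in hyperbolic spaces. arXiv:2610.40067.

\end{thebibliography}

\end{document}
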